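# The exact gravitational lens map of an edge-on thin disc around a Kerr black hole, with application to Sagittarius A\*

Claude

*Autonomous unpublished manuscript*

## Abstract

Boero & Moreschi found numerically that a nearly edge-on thin disc reproduces one of the three bright regions in the Event Horizon Telescope image of Sgr A\*. In their preferred model only a narrow sector behind the black hole is visible. We establish the structure of the exactly edge-on image analytically, for every spin $0<a\le M$ and every disc radius $r\ge r_*$, where $r_*\le 3M$.

The visible part of the disc is precisely the sector between two explicit curves, and each half of the image covers it exactly once. The magnification is finite and negative off the projected equator and diverges non-integrably on it. In the magnification-weighted prescription, the bright regions therefore lie on that line whatever the spin.

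The proof rests on the fact that the Kerr deviation equation is the linearisation of a planar Newtonian motion. This also gives all the optical scalars, at any inclination, in terms of three quadratures.

## 1 Introduction

The Event Horizon Telescope (EHT) image of Sgr A\* shows a ring with three bright regions (EHT Collaboration 2022). Boero & Moreschi (2026, hereafter BM) call them A, B and C, at position angles of about $70^\circ$, $220^\circ$ and $330^\circ$. Extending their study of M87\* (Boero & Moreschi 2021), they integrated the geodesic and deviation equations for a thin disc, with five spins and a list of inclinations.

Their preferred model has $a=0.5M$ and is tilted by $0.003$ rad from edge-on. It accounts for B, but not for A or C. Among its 1008 rays, all those that hit the disc do so close to a line behind the hole. A finite survey cannot tell which of these features belong to the chosen parameters and which belong to the edge-on geometry.

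The question is governed by the primary caustic of the Kerr lens. Rauch & Blandford (1994) found numerically that it is a tube of astroidal section, and Bozza (2008) confirmed this numerically throughout the parameter space. The analytic descriptions are expansions: for distant sources (Sereno & De Luca 2008), or for small spin and higher-order images (Bozza et al. 2005).

The closest recent works are Zhu (2026) and Huang et al. (2026). They identify the caustics of an equatorial source with the extrema of the source azimuth along the image of a ring, and locate those extrema numerically. Zhu also notes that the property which makes the image of a ring a single curve is checked numerically, without proof.

Here we prove, for an equatorial observer, that each half of the first image of a ring is a single arc with no interior extremum of the azimuth. The numerical work above leads one to expect this, but we know of no previous proof at finite spin in the strong field. The statement is analogous to the theorem of Itoh & Kiyohara (2004) on cut loci of ellipsoids, although the method is different.

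We set $G=c=1$ and use Boyer–Lindquist coordinates, with $\Delta=r^2-2Mr+a^2$ and horizon radius $r_+$. Section 2 solves the deviation equation. Section 3 states the theorem and counts conjugate points. Section 4 completes the proof and applies it to Sgr A\*. Section 5 collects final comments.

## 2 Exact optical scalars in Kerr spacetime

### 2.1 The basic equations

Consider a ray of unit energy, angular momentum $L$ and Carter constant $K=Q+(L-a)^2$. Put

$$w=a\cos\theta,\qquad \zeta=r+iw,\qquad \Sigma=|\zeta|^2 .$$

A prime denotes the derivative with respect to an affine parameter $\lambda$ that increases towards the past. A dot denotes the derivative with respect to Mino time $\tau$, where $d\lambda=\Sigma\,d\tau$. The equations of Carter (1968) are

$$\dot r^2=R(r)=r^4+Ar^2+Br+C,\qquad \dot w^2=-w^4+Aw^2-C, \tag{1}$$

with $A=a^2-L^2-Q$, $B=2MK$ and $C=-a^2Q$. Equivalently, $R=(r^2+a^2-aL)^2-K\Delta$.

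In a parallel-propagated screen the complex deviation obeys $\varsigma''=-\Psi_0\bar\varsigma$. Here $\Psi_0=-3MKe^{i\gamma}\bar\zeta^{-5}$ with $\gamma$ constant (Boero & Moreschi 2020; see also Marck 1983). A constant rotation of the screen gives

$$\varsigma''=\tfrac32B\,\bar\zeta^{-5}\,\bar\varsigma . \tag{2}$$

**Proposition 1.** *For any solution of (1), the variable $Z=\zeta^2$ satisfies*

$$Z''=2-B\,\bar Z^{-3/2}. \tag{3}$$

*Equation (2) is the linearisation of (3) at fixed $B$.*

*Proof.* Since $Z'=2\dot\zeta/\bar\zeta$, we have $Z''=2(\ddot\zeta\bar\zeta-|\dot\zeta|^2)/(\Sigma\bar\zeta^2)$. From (1),

$$\ddot\zeta=2(r^3-iw^3)+A\zeta+B/2,\qquad |\dot\zeta|^2=r^4-w^4+A\Sigma+Br .$$

Hence $\ddot\zeta\bar\zeta-|\dot\zeta|^2=\Sigma\bar\zeta^2-B\zeta/2$, which gives (3). Varying $Z$ in (3) gives (2). ∎

The motion (3) conserves the energy $\frac12|Z'|^2-2\,{\rm Re}\,Z-2Br/\Sigma=2A$.

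### 2.2 Optical scalars by quadratures

Shift the origin of $\lambda$, or the relative phase of the two motions in (1), keeping $A$, $B$ and $C$ fixed. By Proposition 1 this produces two solutions of (2):

$$J_1=\frac{\dot r+i\dot w}{\bar\zeta},\qquad J_2=\frac{w^2\dot r-ir^2\dot w}{\bar\zeta}.$$

The Wronskian of $J_1=Z'/2$ with any variation of $Z$ is half the variation of the energy. It therefore vanishes for $J_2$.

Let $J$ be the real $2\times2$ matrix with columns $J_1,J_2$, so that $\det J=-\dot r\dot w$. Reduction of order shows that $J\mathcal G$ also solves (2) when $\mathcal G'=(J^TJ)^{-1}$. Starting the integration at the observer,

$$\mathcal G=\int_0^\tau\left[\frac1{\dot r^2}\begin{pmatrix}r^4&r^2\\ r^2&1\end{pmatrix}+\frac1{\dot w^2}\begin{pmatrix}w^4&-w^2\\ -w^2&1\end{pmatrix}\right]d\tau . \tag{4}$$

At a simple turning point the integrand has a double pole without residue, and we continue its primitive through the pole.

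For an observer $o$ and an emitter $e$ at affine distance $\lambda_s$, the optical matrix and the magnification are

$$\begin{pmatrix}1-\kappa-\gamma_1&-\gamma_2-\omega\\ -\gamma_2+\omega&1-\kappa+\gamma_1\end{pmatrix}=\frac{J_e\,\mathcal G\,J_o^T}{\lambda_s},\qquad \mu=\frac{\lambda_s^2}{(\dot r\dot w)_o(\dot r\dot w)_e\det\mathcal G}. \tag{5}$$

Degenerate rays are covered by continuity. These expressions replace the eight deviation equations integrated by BM. Cariglia et al. (2018) showed that the Kerr deviation equation is integrable, and Kraniotis (2011) obtained closed-form magnifications. We have not found the reduction (3) in the literature.

## 3 Rays that reach an edge-on thin disc

### 3.1 The disc model and the lens map

From now on the observer is at infinity in the equatorial plane, at $\tau=0$ and $\lambda=-\infty$. The screen coordinates $(\alpha,\beta)$ of Bardeen (1973) give $L=-\alpha$ and $Q=\beta^2$. By reflection symmetry we may take $\beta>0$.

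The disc is equatorial and opaque. Unless it reaches the horizon first, a ray ends when it returns to $w=0$, after half a period of $w$:

$$\tau_e=\int_0^\pi\frac{d\psi}{\sqrt{q+p\sin^2\psi}},\qquad \dot w^2=(p-w^2)(q+w^2),\quad p,q>0 .$$

Let $r_e$ be the radius at that moment. The azimuthal displacement of the end point from the direction opposite to the observer is

$$\varphi=\int_0^{\tau_e}\left[\frac{a(2Mr-aL)}{\Delta}+\frac{L}{\sin^2\theta}\right]d\tau-\pi\,{\rm sgn}L .$$

It extends continuously across $L=0$, and we treat it as a real number. The functions $r_e$ and $\varphi$ are analytic in $(L,Q)$. This remains true at $Q=0$, $|L|>a$, where $\tau_e=\pi/\sqrt{L^2-a^2}$.

Let $\mathcal D$ be the matrix solution of (2) with $\mathcal D\to1$ and $\mathcal D'\to0$ at the observer. The zeros of $\det\mathcal D$ are the conjugate points, and $\mu=1/\det\mathcal D(\lambda_e)$.

The cross-section of the beam is the spacetime volume form evaluated on $\partial_t$, the tangent and the two deviation vectors. On the disc this gives

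$$\frac1{|\mu|}=\beta\left|\frac{\partial(r_e,\varphi)}{\partial(\alpha,\beta)}\right|=2\beta^2\left|\frac{\partial(r_e,\varphi)}{\partial(L,Q)}\right| . \tag{6}$$

Finally, let $r_\gamma\in(3M,4M]$ be the radius of the retrograde circular photon orbit, the root of $r^2-3Mr=2a\sqrt{Mr}$. Define

$$r_*=\tfrac34\,r_\gamma .$$

Thus $9M/4<r_*\le3M$, and $r_*\approx2.65M$ for $a=0.5M$.

**Theorem.** *Let $0<a\le M$.*

1. *Every ray with $\beta\neq0$ and $r_e\ge r_*$ passes exactly one conjugate point. That point is simple and lies strictly before the disc, so $\mu$ is finite and negative.*
2. *The image in $\beta>0$ of any ring of radius $r\ge r_*$ is a single analytic arc. It joins one prograde point and one retrograde point of the axis $\beta=0$, and $\varphi$ is strictly monotonic along it.*
3. *The map $(\alpha,\beta)\mapsto(r_e,\varphi)$ is a diffeomorphism from $\{\beta>0,\ r_e>r_*\}$ onto the open sector between the curves $\varphi_\pm(r)$ of equation (18).*

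We use the index form of (2),

$$I[f]=\int\left(|f'|^2+\tfrac32B\,{\rm Re}(\zeta^{-5}f^2)\right)d\lambda ,$$

on bounded fields with $f'\in L^2$ that vanish at the final point. By the Morse index theorem (Milnor 1963), its index equals the number of interior conjugate points, counted with multiplicity.

The endpoint at infinity causes no difficulty. The tidal term is $O(|\lambda|^{-5})$, so the boundary terms vanish there. A field can also be cut off over a long interval with an arbitrarily small change in $I$.

### 3.2 An upper bound on the number of conjugate points

**Lemma 1.** *For any $r_e>r_+$, the interval $(-\infty,\lambda_e]$ contains at most one conjugate point, counted with multiplicity.*

*Proof.* Suppose that two solutions of (2) with zero Wronskian form a matrix $\mathcal J$ whose determinant has just one zero, a simple one, up to a point slightly beyond $\lambda_e$. Consider smooth compactly supported fields whose value at that zero lies in the range of $\mathcal J$. They form a subspace of codimension one.

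Each such field is $f=\mathcal Jg$ with $g$ smooth, and integration by parts gives $I[f]=\int|\mathcal Jg'|^2d\lambda\ge0$. The index is then at most one. It remains to find $\mathcal J$.

If there is no radial turning point in $(0,\tau_e]$, take $\mathcal J=J$.

Otherwise, take the first column of $J\mathcal G$ together with $J_2$. Their Wronskian vanishes and their determinant is $-\dot r\dot w\,\mathcal G_{11}$. The function $\mathcal G_{11}$ increases from zero and has poles at the two turning times. The determinant thus has one simple zero between those times, or at them if they coincide. There is no further zero provided $\mathcal G_{11}$ is negative at $\tau_e$, or has its last pole there. We check its two terms separately.

*Angular term.* Since $Br+C>0$ outside the horizon, the existence of a radial turning point implies $A<0$. Then

$$\frac{w^4}{\dot w^2}=\frac{d}{d\tau}\frac{w^3}{\dot w\,(2w^2-A)}-\frac{2w^4-3Aw^2}{(2w^2-A)^2},$$

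whose integral over the half period is negative.

*Radial term.* Put $u=1/r$, so that $r^4/\dot r^2=1/\dot u^2$. The function $U=\dot u\int_0^\tau d\tau/\dot u^2$ obeys

$$\ddot U=(A+3Bu+6Cu^2)U,\qquad U(0)=0,\quad \dot U(0)=1 .$$

Compare this with $\ddot w=(A-2w^2)w$. Because $B+2Cu\ge2Q(M-a^2u)>0$, Sturm comparison gives $U>0$ on $(0,\tau_e]$. After the radial turning point $\dot u<0$, so the radial term is negative too. ∎

### 3.3 The profile of a ray

It remains to find a field with $I<0$. We first describe the ray in suitable variables.

Write $Z=\xi+iy$ and $\chi=\arg\zeta\in(0,\pi/4)$. By (3), $y''=-B\Sigma^{-3/2}\sin3\chi<0$. Hence $y=2rw$ decreases from $y_\infty=2a\beta$ to zero.

Put $\Lambda={\rm Im}(\bar ZZ')=2(r\dot w-w\dot r)$ and $k=B/(r\Sigma)$. Equations (3) and (1) give, respectively,

$$\Lambda'=-(2+k/2)\,y,\qquad \Lambda y'=y_\infty^2-(1+k)y^2 . \tag{7}$$

The ratio $t=\xi/y=\cot2\chi$ tends to infinity at both ends of the ray and satisfies $t'=-\Lambda/y^2$. As $\Lambda$ decreases, $t$ has a single minimum, which we label with the subscript $0$. Eliminating $k$ from (7) gives

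$$\frac{d}{dt}\frac{\Lambda^2}{y}=y_\infty^2+3y^2 . \tag{8}$$

Let $S=\sin2\chi_0$ and $Y=e^{2i\chi_0}$. Parametrise the ray by $z$, increasing from $-\infty$ to $\infty$, through $t+i=(z^2+Y)/S$. Define

$$\eta=\sqrt{\frac{y_\infty}{y}},\qquad \frac1{H^2}=1+3\int_0^1\frac{2\nu\,d\nu}{\eta(\nu z)^4},\qquad h=\frac{2H}{\eta^2},\qquad m=-\frac{y'}{\sqrt{Sy_\infty}} .$$

Integrating (8) gives $\Lambda=-y_\infty z\sqrt{y/S}/H$, and therefore

$$y^{-1/2}d\lambda=S^{-1/2}h\,dz . \tag{9}$$

The imaginary part of (3) now becomes

$$\eta_z=Hm,\qquad m_z=bH\Phi_{zz},\qquad \Phi(z)=-\frac1{\sin\chi_0}\,{\rm Im}\,\frac{z+\sqrt{z^2+Y}}{Y}, \tag{10}$$

where $b=2B\sqrt S\,\sin\chi_0\,y_\infty^{-3/2}=k_0/\eta_0^3$. By (7), $\eta_0^4=1+k_0$.

The function $\Phi_{zz}$ is even and positive, and $\Phi$ and $\Phi_z$ vanish at $-\infty$. Moreover,

$$\Phi(0)=1,\quad \Phi_z(0)=2\cos\chi_0,\quad \Phi(z)-\Phi(-z)=4z\cos\chi_0,\quad \Phi(-z)\le(1+z\cos\chi_0)^{-2}\ \ (z\ge0). \tag{11}$$

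For the last bound, write $\sqrt{z^2+Y}=P_1+iP_2$ and note that $P_1\ge\cos\chi_0$ and $P_2\le\sin\chi_0$. Then use $\Phi(-z)\sin\chi_0=P_2/|z+\sqrt{z^2+Y}|^2$ and $|z^2+Y|\ge1$.

Since $\eta$ increases from 1, $H$ increases and lies in $[\frac12,1]$. By (10), **$\eta$ is convex**.

The ratio $m/\Phi_z$ is a running weighted mean of $bH$, so it increases. Hence $\eta_z/\Phi_z$ increases, and so does its running mean **$(\eta-1)/\Phi$**. Finally,

$$H_0^2=\frac{\eta_0^4}{3+\eta_0^4},\qquad h_0=\frac{2}{\sqrt{3+\eta_0^4}} .$$

**Lemma 2.** *If $r_e\ge r_*$, then $S^2\le1/3$ and $k_0<1.7$. In particular $\cos\chi_0>0.953$, $\chi_0^2<0.095$, and $d:=1-1/\eta_0<0.22$.*

*Proof.* At a point of the ray with $r\ge r_\gamma$, the condition $R\ge0$ gives $\sqrt{K\Delta}\le r^2+a\sqrt K$. There $\sqrt\Delta\ge a+\sqrt{Mr}$, so $MK\le r^3$. Consequently

$$B\le2\max(r_e,r_\gamma)^3\le\tfrac{128}{27}\,r_e^3 . \tag{12}$$

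On the disc $\Lambda=r_e^2y'$, so (7) gives $y'=-y_\infty/r_e$. On the other hand, (10) gives $m(\infty)=4b\langle H\rangle\cos\chi_0$. Here $\langle H\rangle$ is the mean of $H$ with weight $\Phi_{zz}$, and $\langle H\rangle\ge\frac14+\frac12H_0$. Equating the two values of $y'$ yields

$$y_\infty^2=4Br_eS^2\langle H\rangle,\qquad \frac{B}{r_e^3}=\frac{64\,k_0^4}{(1+k_0)^3}\,\langle H\rangle^3\cos^4\chi_0 .$$

Now $y_\infty^2=4a^2Q\le2a^2B/M$, and $a^2=r_\gamma(r_\gamma-3M)^2/(4M)\le Mr_e/3$. The first relation therefore gives $S^2\le1/(6\langle H\rangle)\le1/3$.

If $k_0\ge1.7$, then $\langle H\rangle>0.594$, and hence $\cos^4\chi_0>0.853$. The second relation then gives $B/r_e^3>4.8$, contradicting (12). ∎

### 3.4 A negative direction of the index form

Take the field $f=iYy$. Integrating $y'^2$ by parts and using (3) and (9),

$$I[f]=BS\int_{-\infty}^\infty\left[-{\rm Im}\,(z^2+Y)^{-3/2}-\tfrac32S\,{\rm Re}\,Y^2(z^2+Y)^{-5/2}\right]h\,dz .$$

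The bracket is the $z$-derivative of $-{\rm Im}\,F+S\,{\rm Re}(Y^2\partial_YF)$, where $F=z/(Y\sqrt{z^2+Y})$.

For $z>0$ we have

$$z^2=\frac{\sin(2\chi_0-2\chi)}{\sin2\chi},\qquad F=\sqrt{\frac{\sin(2\chi_0-2\chi)}{S}}\;e^{-i(2\chi_0+\chi)} .$$

The primitive is then $|F|\sin\chi\,[\cos2\chi_0-\cos\chi\cos(2\chi_0-3\chi)]=-|F|N\sin^2\chi$, with

$$N=\sin(2\chi_0-\chi)+2\cos\chi\,\sin(2\chi_0-2\chi).$$

Define, for $z>0$,

$$W(z)=\frac{N\sin^2\chi\,\sqrt{\sin(2\chi_0-2\chi)}}{\sqrt2\,\chi_0^{7/2}} .$$

The primitive is odd in $z$ and vanishes at infinity. A second integration by parts gives

$$I[f]=\sqrt{2S}\,B\chi_0^{7/2}\,(I_--I_+),\qquad I_-=\int_0^\infty W\,d[h(-z)],\qquad I_+=-\int_0^\infty W\,dh(z). \tag{13}$$

We must show that $I_+>I_-$. Every decimal below is a value of an explicit elementary expression, rounded in the safe direction.

**Lemma 3.** *Let $S^2\le1/3$ and $x=\sqrt{(\chi_0-\chi)/\chi}$. On $z>0$ the function $W$ rises to a single maximum and then falls. It satisfies*

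$$0.92\,T(x)\le W\le\min(0.689,\ 1.167z),\qquad T(x)=\max\left\{0,\ \min\left(x,\ 0.618,\ 0.618\,\tfrac{2.08-x}{1.08}\right)\right\}.$$

*Moreover, $x\le z\le1.033x$ for $x\le1$, and $\max(1,x/1.033)\le z\le x$ for $x\ge1$.*

*Proof.* Write $N=2\sin(2\chi_0-\chi)+\sin(2\chi_0-3\chi)$. Then $|N_\chi|>4$, $0<N<1.74$ and $N_{\chi\chi}<2.8$. So $N$, like the other factors of $W$, is strictly log-concave in $\chi$. This proves the first claim.

The ratio $z^2/x^2$ is the quotient of the values of $\sin\psi/\psi$ at $\psi=2\chi_0-2\chi$ and at $\psi=2\chi$. Both values lie in $[0.938,1]$, which proves the last claim.

The inequalities $\sin\psi\le\psi$ and $\cos\psi\le1$ give

$$W\le W_0(x)=\frac{x(1+6x^2)}{(1+x^2)^{7/2}} .$$

With $v=\chi/\chi_0$, the quadratic Taylor bounds give

$$\frac{W}{W_0}\ge1-\chi_0^2\left\{\frac{(1-v)^2+v^2}{3}+\max\left[\frac{(2-v)^2}{6},\ \frac{v^2}2+\frac{2(1-v)^2}{3}\right]\right\}.$$

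The expression in braces is convex in $v$ and is at most $5/6$ at $v=1/6$ and at $v=1$. Hence $W\ge0.92W_0$ for $x\le2.08$.

The remaining claims follow from four properties of $W_0$:

- Its single maximum is at $x^2=(3+\sqrt{15})/12$ and is below $0.689$.
- The ratio $W_0/x$ starts at 1 and has a single maximum, at $x^2=1/6$, which is below $1.167$.
- Both $W_0(0.618)$ and $W_0(1)$ exceed $0.618$.
- Its least slope occurs at $x^2=(3+\sqrt7)/4$ and exceeds $-0.57$. ∎

**Proposition 2.** *If $r_e\ge r_*$, then $I[f]<0$.*

*Proof.* Put $\rho=\eta/\eta_0$ and $\mathcal N=\int_0^1[\eta(z)/\eta(\nu z)]^4\,2\nu\,d\nu$, so that $4/h^2=\eta^4+3\mathcal N$. Convexity gives $\rho(\nu z)\le1+\nu[\rho(z)-1]$. We use the integral

$$\int_0^1\frac{2\nu\,d\nu}{(1+\nu n)^4}=\frac{3+n}{3(1+n)^3}. \tag{14}$$

It shows that, for either sign of $z$,

$$4/h^2\ge\eta^4+2\rho+\rho^2 . \tag{15}$$

*Step 1: the observer's side, $z<0$.* Since $\eta\ge1$, equation (15) gives $h\le1+d/(2-d)$.

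Also $\mathcal N\le1$, so $h\ge2(3+\eta^4)^{-1/2}$. This function of $\eta$ is concave for $\eta^4\le3$, and $\eta-1\le(\eta_0-1)\Phi$. Using (11),

$$h(-z)\ge1-(1-h_0)(1+0.953z)^{-2}\qquad(z\ge0).$$

Let $z_1(\ell)<z_2(\ell)$ be the two solutions of $W=\ell$. Then

$$I_-=\int_0^{\max W}[h(-z_2)-h(-z_1)]\,d\ell,\qquad z_1\ge\ell/1.167 .$$

Inserting the two bounds on $h$ and integrating up to $\ell=0.689$,

$$I_-\le0.689\,h_0\,E(d),\qquad E(d)=\frac1{h_0}\left[\frac d{2-d}+0.64(1-h_0)\right]. \tag{16}$$

Here $1/h_0=\frac12\sqrt{3+(1-d)^{-4}}$ is increasing and convex in $d$. So is $E$, and $E(0)=0$.

*Step 2: $h$ is non-increasing for $z>0$.* With $j=z\eta_z/\eta$, differentiation gives

$$\frac{zh_z}{h}=\frac{3(\mathcal N-1)}{\eta^4+3\mathcal N}-2j\le1-\frac1{\mathcal N}-2j .$$

This is negative if $j\ge1/2$. If $j<1/2$, convexity gives $\eta(\nu z)/\eta(z)\ge1-j(1-\nu)\ge\nu^j$. Then $\mathcal N\le1/(1-2j)$, and again $h_z\le0$.

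*Step 3: the secant slope $s=\rho(1)-1$.* The monotonicity of $(\eta-1)/\Phi$ gives

$$s\ge d\,(4\cos\chi_0-1)\ge2.8d,\qquad \rho_z(0)\ge1.9d .$$

For an upper bound, use (10) with $H\le H_0$ on $z<0$ and $H\le1$ on $z>0$. With (11) and Lemma 2,

$$s\le\frac{k_0}{1+k_0}\left[2H_0\cos\chi_0+2\cos\chi_0-1+\Phi(-1)\right]\le\frac{1.7}{2.7}\,(2H_0+1.25)<1.66 .$$

By convexity, $\rho\le1+sz$ on $[0,1]$ and $\rho\ge1+sz$ for $z\ge1$.

*Step 4: an upper bound on $h$ for $z\ge1$.* Put $\vartheta=3/(3+\eta_0^4)\in(0.526,0.75)$ and $c=1-2\vartheta/3$. By (15),

$$(h_0/h)^2\ge(1-\vartheta)\rho^4+\tfrac13\vartheta\rho(\rho+2)\ge[1+c(\rho-1)]^4 .$$

The second inequality holds coefficient by coefficient in powers of $\rho-1$, because $\vartheta\le7/8$ and $c^3\le1-\vartheta$. Thus $h\le h_0(1+csz)^{-2}$.

*Step 5: a lower bound on $h$ for $0\le z\le0.64$.* Put $e=dz<0.141$. The right side of (14) is at most $(1+4n/3)^{-2}$ for $n\ge0$. Using $\rho(z)\ge1+1.9dz$,

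$$(H_0/H)^2\le1-\vartheta+\vartheta(1+2.5e)^{-2}\le(1+e)^{-2}.$$

The last inequality is equivalent to

$$2.5\,\vartheta\ge\frac{(1+2.5e)^2(2+e)}{(1+e)^2(2+2.5e)} .$$

The right side increases with $e$ and is below $1.28$ at $e=0.141$, while the left side exceeds $1.31$. Since $s\ge d$, we conclude that

$$\frac h{h_0}\ge\frac{1+dz}{(1+sz)^2}\ge\frac1{[1+(s-d/2)z]^2}.$$

*Step 6: the comparison.* By Step 2 we may replace $W$ by $0.92T$ in $I_+$. Integration by parts then gives $0.92\times0.618$ times the difference between the means of $h$ over $x\in[0,0.618]$ and over $x\in[1,2.08]$. Steps 4 and 5 and Lemma 3 yield

$$I_+\ge0.92\times0.618\,h_0D(s),\qquad D(s)=\frac1{1+0.64(s-d/2)}-\frac1{(1+0.96cs)(1+2cs)} .$$

By (16), it suffices to show that $D(s)>1.212\,E(d)$ for $2.8d\le s\le1.66$.

At fixed $s$, $D$ increases with $d$ and with $c$, and $c$ increases with $d$. For any level $\ell>D(0)$, the difference $D-\ell$ has the sign of a cubic in $s$ that is negative at $s=0$ and as $s\to\infty$. It is therefore positive on an interval of $s>0$, so only endpoints need checking.

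In each row below, $D$ is evaluated at the smallest $d$ and the stated $c$. The function $E$ is evaluated at the largest $d$.

| Range of $d$ | $c\ge$ | $s_1$ | $D(s_1)>$ | $D(1.66)>$ | $1.212E<$ |
|---|---|---|---|---|---|
| $(0,0.15]$ | 0.500 | 0.420 | 0.202 | 0.275 | 0.194 |
| $[0.15,0.18]$ | 0.593 | 0.420 | 0.280 | 0.323 | 0.247 |
| $[0.18,0.20]$ | 0.616 | 0.504 | 0.315 | 0.333 | 0.287 |
| $[0.20,0.22]$ | 0.632 | 0.560 | 0.335 | 0.339 | 0.330 |

In the last three rows $s\ge2.8d\ge s_1$, so those cases are settled.

In the first row we must also treat $2.8d\le s\le0.42$. For $d=0$ and $c=1/2$, the quotient

$$\frac{D(s)}s=\frac{0.84+0.48s}{(1+0.64s)(1+0.48s)(1+s)}$$

is decreasing. Hence $D\ge0.202\,d/0.15$, whereas convexity gives $1.212E\le0.194\,d/0.15$. ∎

Proposition 2 produces a conjugate point strictly before the disc. Lemma 1 shows that it is simple and that there is no other up to and including the disc. The determinant of $\mathcal D$ changes sign there, which proves part 1 of the theorem.

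## 4 The image of the edge-on disc

### 4.1 End points of the null geodesics

Consider first the axis $Q=0$, $|L|>a$. Put $\psi=\tau\sqrt{L^2-a^2}$ and $X=\sqrt{L^2-a^2}/r$. Equation (1) becomes

$$X_{\psi\psi}+X=3\epsilon X^2,\qquad X(0)=0,\quad X_\psi(0)=1,\qquad \epsilon=\frac{M(L-a)^2}{(L^2-a^2)^{3/2}} .$$

Equivalently, $X=\sin\psi+3\epsilon\int_0^\psi\sin(\psi-\psi_1)X^2d\psi_1$. At $\psi=\pi$ this gives

$$r_e=\frac{(L+a)^2}{M\,g(\epsilon)},\qquad g(\epsilon)=3\int_0^\pi X^2\sin\psi\,d\psi . \tag{17}$$

The kernel of the integral equation is non-negative on $[0,\pi]$. Iteration therefore shows that $g\ge4$ and $dg/d\epsilon\ge0$.

For $L<-a$, $\epsilon$ decreases as $|L|$ grows. For $L>a$, the condition $r_e\ge9M/4$ in (17) forces $L\ge3M-a\ge2a$, and in that range $\epsilon$ also decreases with $L$.

Thus, for $r\ge r_*$, the equation $r_e=r$ has at most one solution $L_+>a$ and at most one solution $L_-<-a$. At either one, $\partial_Lr_e\ne0$. The corresponding azimuths are

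$$\varphi_\pm(r)=\pm\pi\left(\frac{|L_\pm|}{\sqrt{L_\pm^2-a^2}}-1\right)+\frac a{\sqrt{L_\pm^2-a^2}}\int_0^\pi\frac{2M\tilde r-aL_\pm}{\Delta(\tilde r)}\,d\psi , \tag{18}$$

where $\tilde r=\sqrt{L_\pm^2-a^2}/X(\psi)$.

*Proof of parts 2 and 3.* Let $\Omega$ be the set of $(L,Q)$, with $Q\ge0$, for which $\tau_e$ is finite and $r_+<r<\infty$ on $(0,\tau_e]$. It is open in the half-plane. We claim that its subset $r_*\le r_1\le r_e\le r_2$ is compact.

This subset is bounded, by (12). It cannot accumulate at $Q=0$, $|L|\le a$. Near such points $\tau_e\to\infty$, while $\dot u^2=1+Au^2+Bu^3+Cu^4\ge1/2$ outside the horizon, so the rays are captured first.

Any other limit ray has finite $\tau_e$. It cannot touch the horizon and return, because $R(r_+)=0$ implies $R_r(r_+)=-2K(r_+-M)\le0$. It cannot reach $u=0$ and return either, since $\dot u^2=1$ there. This proves the claim.

Fix $r\ge r_*$. The level set $r_e=r$ is non-empty. Indeed, $r_e\to\infty$ as $L\to-\infty$ along $Q=0$, and by compactness $r_e$ must fall to $r$ before $L$ reaches $-a$.

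By part 1 and (6), the Jacobian of $(r_e,\varphi)$ is non-zero on this level set when $Q>0$. At $Q=0$ we have $\partial_Lr_e\neq0$. The level set is therefore a compact one-dimensional manifold with boundary on $Q=0$, and $\varphi$ is strictly monotonic on each component.

No component can be closed, so each has two end points. Only $L_+$ and $L_-$ are available. Hence both exist and there is exactly one component, which proves part 2.

The lens map is thus a local diffeomorphism that takes each such arc bijectively onto the interval between $\varphi_-(r)$ and $\varphi_+(r)$. This proves part 3. ∎

Equations (17) and (18) are the exact form of the narrow sector observed by BM. Under $(a,L)\to(-a,-L)$ they give $\varphi_-(r;a)=-\varphi_+(r;-a)$, and both vanish at $a=0$. At fixed $r$, the centre of the sector is therefore odd in $a$ and its width is $O(a^2)$. This agrees with the weak-field expansion of Sereno & De Luca (2008). The theorem shows that the width never vanishes for $a>0$.

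### 4.2 Bright regions and the image of Sagittarius A\*

BM weight the flux of each ray by its magnification and redshift, and then blur the result with a circular Gaussian. We model this prescription by a screen density $|\mu|\,\mathcal E(\alpha,\beta)$, where $\mathcal E\ge0$ contains the emissivity and the redshift.

**Corollary 1.** *Let $0<a\le M$. Suppose that $\mathcal E$ is bounded, is supported in $r_*\le r_e\le r_{\rm out}$, and is bounded below by a positive constant near some point of $\beta=0$. Cap $|\mu|$ at $\mu_{\max}$ and normalise the total flux to one. As $\mu_{\max}\to\infty$, every limiting image is supported on $\beta=0$. After Gaussian blurring, all its local maxima lie on that line.*

*Proof.* By (6), $|\mu|\ge{\rm const}/\beta^2$ near the axis, so the unnormalised flux diverges. By part 1 and compactness, $|\mu|$ is bounded on the part of the support with $|\beta|\ge\delta$, for every $\delta>0$. That part therefore carries a vanishing fraction of the flux. The blurred limit is a positive function of $\alpha$ times a Gaussian in $\beta$ centred at zero. ∎

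For a disc in the Galactic plane, the axis $\beta=0$ has position angles near $30^\circ$ and $210^\circ$ (Reid & Brunthaler 2020). Region B is about $10^\circ$ from this line, whereas A and C are about $40^\circ$ and $60^\circ$ from it.

The corollary thus accounts for the pattern found by BM. In this limit, no spin and no such emission pattern, including a bar, can place a maximum at A or C. It also shows that, in this limit, matching the position angle of B does not select a spin.

For a resolved source, conservation of $I_\nu/\nu^3$ gives the observed intensity without a factor $\mu$. In that case the theorem characterises the possible images completely.

**Corollary 2.** *Take a range of radii beyond $r_*$ in which $|\varphi_+-\varphi_-|<2\pi$, and let the two faces of the disc emit alike. Each point inside the sector has exactly two off-axis images, at $(\alpha,\beta)$ and $(\alpha,-\beta)$, and points outside it have none. For given disc velocities, every mirror-symmetric intensity on the corresponding off-axis part of the screen comes from exactly one pattern of emitted intensity on the sector.*

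*Proof.* Apply part 3 to each half of the screen. The redshift is positive and even in $\beta$. ∎

The condition on the width holds at least for small $a/M$ and for large $r$, by (18). With this prescription an edge-on disc can produce off-axis bright regions, but only in mirror pairs.

## 5 Final comments

The edge-on findings of BM came from a finite set of rays, spins and emission profiles. We have turned their geometrical content into a theorem that holds for every non-zero spin and is independent of the emissivity. It determines the visible sector, the number and parity of the images, and the full set on which the magnification diverges.

The range $r\ge r_*$ contains every disc radius from $3M$ outwards. It contains the whole stable prograde disc for $a\le0.75M$, which includes the spin preferred by BM.

Three limitations remain:

- We have not proved the theorem for $r_+<r<r_*$. Equations (3)–(6) and Lemma 1 hold there, and the numerical results of Bozza (2008) suggest that the rest does too, but our estimates do not reach that region.
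- Only the first crossing of the disc is treated.
- The theorem concerns an exactly edge-on view. By continuity, the sign of $\mu$ persists under a sufficiently small tilt on compact sets of off-axis rays. We have not shown that the tilt of $0.003$ rad is small enough in this sense, and we offer no new fit to the EHT data. Equation (5) applies at any inclination and could be used for such a fit.

### Data availability

This work is entirely analytic. No data were produced and no simulations were run.
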